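\documentclass{llncs}

\usepackage{amssymb,amsmath}
\newcommand{\NP}{{\sf NP}}
\newcommand{\coNP}{{\sf coNP}}
\newcommand{\poly}{{\sf poly}}
\newcommand{\tw}{{\mathbf{tw}}}
\newcommand{\CC}{{\cal C}}
\newcommand{\KK}{{\cal K}}
\newcommand{\SR}{{\sc Square Root}}
\newcommand{\SRL}{{\sc Square Root with Labels}}

\begin{document}
\title{A Tight Linear Kernel for Finding\\ Square Roots of Almost Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The square of a graph joins all pairs of vertices at distance at most~2, and
\SR{} asks whether a given graph is a square. Golovach, Kratsch, Paulusma and
Stewart showed that a labelled version of this problem has a kernel with $O(k)$
vertices on graphs that become planar after $k$ vertex deletions. We extend this
to every infinite proper minor-closed class~$\CC$ and determine how the kernel
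depends on the class. Let $q$ be the largest integer such that $\CC$ contains
arbitrarily many disjoint copies of $K_q$. On graphs that are $k$ vertex
deletions away from~$\CC$, we obtain a kernel with $O(\sqrt q\cdot k)$ vertices
and no labels, where the hidden constant is absolute. For the labelled problem
this is optimal for every~$\CC$, up to an absolute constant, unless \coNP{} has
nondeterministic circuits of subexponential size. We also obtain a linear kernel
for the parameter genus, and we rule out kernels with $O(k^{2-\varepsilon})$ bits
unless $\NP\subseteq\coNP/\poly$.
\end{abstract}

\section{Introduction}\label{s-intro}

For a graph $H$, the {\it square} $H^2$ is obtained by making every two vertices
with a common neighbour adjacent. If $G=H^2$, then $H$ is a {\it square root}
of~$G$. Deciding whether a graph has a square root is the \SR{} problem, which is
\NP-complete by a result of Motwani and Sudan~\cite{MS94}. In the more general
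\SRL{} problem, introduced by Cochefert et al.~\cite{CCGKP13}, some edges are
marked as compulsory and some as forbidden.

\subsection{Existing Results}\label{s-existing}

One line of research restricts the input graph. Lin and Skiena~\cite{LS95} solved
\SR{} in linear time on planar graphs, and Nestoridis and Thilikos~\cite{NT14} did
so on every proper minor-closed class. The problem is polynomial-time solvable for
maximum degree at most~6~\cite{CCGKP13} and \NP-complete on chordal
graphs~\cite{LC04}.

A second line restricts the root. Dvo\v{r}\'ak, Lahiri and Moore~\cite{DLM22}
proved that it is \NP-complete to decide whether there is a root that is six
vertex deletions away from planarity. Golovach, Lima and Papadopoulos~\cite{GLP20}
showed that finding a root that is $k$ deletions away from maximum degree~1 is
fixed-parameter tractable.

The work closest to ours belongs to the first line. For a class $\CC$, let
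$\CC+kv$ consist of the graphs that have a set of at most $k$ vertices whose
deletion leaves a graph of~$\CC$. Golovach, Kratsch, Paulusma and
Stewart~\cite{GKPS17} gave a kernel with at most $137k$ vertices for \SRL{} on
planar$+kv$ graphs. Their analysis rests on the description of graphs with a
planar square. Their reduction rule creates labels, so the output may be labelled
even when the input is not. We are not aware of a later improvement or of a
polynomial kernel for a larger minor-closed class.

\subsection{Our Results}\label{s-our}

Let $\CC$ be an infinite proper minor-closed class. Define $q(\CC)$ as the largest
$q$ such that $\CC$ contains every disjoint union of copies of~$K_q$. For example,
$q(\CC)$ is $2$ for forests, $4$ for the graphs embeddable in a fixed surface, and
$t-1$ for $K_t$-minor-free graphs.

Our main result (Theorem~\ref{thm:kern}) is a kernel for \SRL{} on $\CC+kv$ with
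at most $c\sqrt{q(\CC)}\cdot k$ vertices, where $c$ does not depend on~$\CC$. The
deletion set is not needed as input. The output has no labels, so we also obtain
a kernel for \SR{} itself. The same proof gives linear kernels when the parameter
is the genus or the maximum number of disjoint $K_t$-minors
(Corollary~\ref{c-genus}). At the price of a worse dependence on~$\CC$, the kernel
can be chosen to stay in $\CC+kv$ with the same~$k$ (Corollary~\ref{c-same}).

We then show that the bound is tight. For every $\CC$, a kernel for the labelled
problem needs $\Omega(\sqrt{q(\CC)}\cdot k)$ vertices, again with a constant that
does not depend on~$\CC$, unless \coNP{} has nondeterministic circuits of
subexponential size (Theorem~\ref{thm:lower}). Moreover, even the unlabelled
problem has no kernel with $O(k^{2-\varepsilon})$ bits unless
$\NP\subseteq\coNP/\poly$ (Theorem~\ref{thm:bits}).

The kernel is built in two stages. In Section~\ref{s-reduce} we combine the
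theorem of Nestoridis and Thilikos with protrusion replacement~\cite{BFLPST16}.
This leaves a graph with an $O(k)\times O(qk)$ dense part and a sparse remainder,
whose size depends on $\CC$ in an uncontrolled way. In Section~\ref{s-kernel} we
fold the dense part into square matrices of order $O(\sqrt q\cdot k)$, and we let
a Boolean formula check the remainder. Section~\ref{s-matrix} provides the tool
for turning all of this back into a graph: a bounded number of constraints on
$N\times N$ Boolean matrices can be simulated by \SR{} on $O(N)$ vertices. The
lower bounds are in Section~\ref{s-lower}, and Section~\ref{s-con} lists what
remains open.

\section{Preliminaries}\label{s-pre}

Graphs are finite and simple. We write $V_G$ and $E_G$ for the vertex and edge
sets of $G$, $\Delta(G)$ for its maximum degree and $\tw(G)$ for its treewidth.
For $S\subseteq V_G$, the set $N_G[S]$ consists of $S$ and all neighbours of its
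vertices, and $N_G(S)=N_G[S]\setminus S$. We put $[n]=\{1,\ldots,n\}$. Logarithms
are binary.

\begin{description}
\item[\SRL]
\item[Input:] a graph $G$ and disjoint sets $R,B\subseteq E_G$ of labelled edges.
\item[Question:] does $G$ have a square root that {\it respects the labels}, that
is, uses all edges of $R$ and no edge of $B$?
\end{description}

\noindent
Such a root is a {\it solution}. If $H^2=G$, then every set $N_H[v]$ is a clique
of~$G$; we use this fact repeatedly.

A {\it kernel with $f(k)$ vertices} is a polynomial-time algorithm that maps an
instance with parameter $k\geq1$ to an equivalent instance with at most $f(k)$
vertices. Membership of the input graph in $\CC+kv$ is a promise. The new
parameter can be taken to be the number of vertices of the output. An algorithm
that has found the answer outputs $K_1$ (a square) or the path on three vertices
(not a square).

All matrices and matrix products are Boolean. The relation $\leq$, the operations
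$\wedge,\vee$ and the complement $\overline A$ are entrywise. We write $I$ for an
identity matrix and $J$ for an all-ones matrix.

\section{Matrix Systems}\label{s-matrix}

In this section we show which constraints can be simulated by small instances of
\SR. We first remove labels, using the tails of Motwani and Sudan~\cite{MS94}.

\begin{lemma}\label{l-labels}
An instance $(G,R,B)$ with $n$ vertices can be transformed in polynomial time into
an equivalent instance of \SR{} with $5n$ vertices.
\end{lemma}

\begin{proof}
Let $U=E_G\setminus(R\cup B)$. Let $H_0$ consist of a path $vv^1v^2v^3v^4$, with
four new vertices, for each $v\in V_G$, together with the edges $u^1v^1$ for
$uv\in U$. Obtain $G'$ from $H_0^2$ by adding $E_G$ and the edges $u^1v,uv^1$ for
$uv\in R$.

For a graph $H$ on $V_G$, the graph $(H\cup H_0)^2$ arises from $H_0^2$ by adding
the edges of $H^2$ and the edges $u^1v,uv^1$ for $uv\in E_H$. Hence it equals $G'$
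if and only if $H^2=G$ and $E_H\cup U=R\cup U$, that is, if and only if $H$ is a
solution.

It remains to show that every root $H'$ of $G'$ has the form $H\cup H_0$. We have
$N_{G'}(v^4)=\{v^2,v^3\}$. If $v^2v^4\in E_{H'}$, then
$N_{H'}(v^2)\subseteq\{v^3,v^4\}$. Neither of these vertices is adjacent to $v$
in~$G'$, so the edge $vv^2$ of $G'$ is missing from $H'^2$, a contradiction. Thus
$N_{H'}(v^4)=\{v^3\}$. Now the neighbourhoods of $v^4,v^3,v^2$ in $G'$ show, in
turn, that $v^3,v^2,v^1$ have the same neighbours in $H'$ as in~$H_0$.\qed
\end{proof}

In \SR{} every pair of vertices is constrained. The next definition allows us to
switch constraints off.

\begin{definition}
A {\em design} on a set $V$ consists of disjoint sets of {\em forced} and
{\em optional} edges, and disjoint sets of {\em near} and {\em far} pairs of
vertices. No far pair may be a forced or optional edge. Pairs that are neither
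near nor far are {\em free}. A {\em realization} is a graph on $V$, formed by all
forced and some optional edges, in which near pairs are at distance at most~$2$
and far pairs are not. A {\em cover} is a family $\KK$ of sets with union $V$ such
that two distinct vertices lie in a common set if and only if they form a free
pair.
\end{definition}

\begin{lemma}\label{l-design}
Given a design on $V$ and a cover $\KK$, we can construct in polynomial time an
instance $(G,R,B)$ with $|V|+|\KK|$ vertices that has a solution if and only if
the design has a realization. Here $V\subseteq V_G$, and the non-edges of $G$ are
exactly the far pairs. Moreover, a partition of $V$ into $p$ classes, none
containing a near or far pair, yields a cover with at most $p|V|$ sets.
\end{lemma}

\begin{proof}
Add a vertex $h_K$ for each $K\in\KK$, and let $G$ contain all edges other than
the far pairs. Let $R$ consist of the forced edges, all edges $h_Kh_{K'}$, and the
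edges $h_Kv$ with $v\in K$. Let $B$ consist of the remaining edges that are not
optional. Let $H$ be a spanning subgraph of $G$ that respects the labels. Every
$h_K$ is within distance~2 of every vertex in~$H$. Two vertices of $V$ have a
common neighbour outside $V$ exactly when they form a free pair. Hence $H^2=G$ if
and only if $H[V]$ is a realization.

For the last statement take, for each vertex $v$ and each class, the set
consisting of $v$ and the vertices of that class that form a free pair
with~$v$.\qed
\end{proof}

\begin{definition}
A {\em matrix system} of order $N$ is a list of constraints on unknown $N\times N$
matrices, each of one of the following forms, where $K$ is a constant matrix:
\begin{itemize}
\item[a)] $K\leq A_1C_1^\top\vee\cdots\vee A_pC_p^\top$, where each $A_i$ and
$C_i$ is a constant matrix, an unknown, or the complement of an unknown;
\item[b)] $AC^\top\leq K$, where $A$ and $C$ are distinct unknowns.
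\end{itemize}
Its {\em length} is the total number of occurrences of matrices in it.
\end{definition}

\begin{lemma}\label{l-system}
Given a matrix system of order $N$ and length $\ell$, we can construct in
polynomial time a graph with $O(\ell^2N)$ vertices that has a square root if and
only if the system has a solution.
\end{lemma}

\begin{proof}
We build a design whose vertex set is split into {\it row classes} and {\it column
classes}, each with $N$ numbered vertices. All edges go between a row class $\rho$
and a column class~$\gamma$. We denote their biadjacency matrix by $[\rho,\gamma]$
and call it a {\it block}. A block is either {\it variable} (all its edges are
optional) or {\it fixed} to a constant matrix (its ones are forced, and it has no
optional edges). Blocks that we do not mention are fixed to zero.

For distinct row classes $\rho,\rho'$, the $i$th vertex of $\rho$ and the $j$th
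vertex of $\rho'$ are at distance at most~2 exactly when
$\bigvee_\gamma[\rho,\gamma][\rho',\gamma]^\top$ has a one in position $(i,j)$.
This gives two gadgets.
\begin{itemize}
\item To enforce $[\rho,\gamma]\vee[\rho,\gamma']=J$, add a row class whose blocks
at $\gamma$ and $\gamma'$ are fixed to $I$, and make all its vertices near to all
vertices of~$\rho$.
\item Suppose that $\gamma$ is the only column class at which both $\rho$ and
$\rho'$ have a block not fixed to zero. To enforce
$[\rho,\gamma]\wedge[\rho',\gamma]=0$, make the $i$th vertices of $\rho$ and
$\rho'$ far for every~$i$.
\end{itemize}

Create a column class $\gamma_0$. For each unknown $A$ create a row class $\rho_A$
and a column class $\gamma_A$, with variable blocks $[\rho_A,\gamma_0]$ and
$[\rho_A,\gamma_A]$, and enforce $[\rho_A,\gamma_0]\vee[\rho_A,\gamma_A]=J$. We
read $[\rho_A,\gamma_0]$ as the value of $A$, so that
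$[\rho_A,\gamma_A]\geq\overline A$. For a constraint of type~b), make the $i$th
vertex of $\rho_A$ far from the $j$th vertex of $\rho_C$ whenever $K[i,j]=0$.

For a constraint of type~a), create new row classes $\rho,\rho'$ and new column
classes $\gamma_1,\ldots,\gamma_p$. Make the $i$th vertex of $\rho$ near to the
$j$th vertex of $\rho'$ whenever $K[i,j]=1$. The block $[\rho,\gamma_i]$
represents $A_i$. If $A_i$ is constant, fix the block to~$A_i$. Otherwise make it
variable. Put $\gamma=\gamma_A$ if $A_i$ is the unknown $A$, and $\gamma=\gamma_0$
if $A_i=\overline A$. In both cases $[\rho_A,\gamma]\geq\overline{A_i}$. Add a row
class $\lambda$ with variable blocks at $\gamma$ and $\gamma_i$, and enforce
\[
[\rho_A,\gamma]\wedge[\lambda,\gamma]=0,\qquad
[\lambda,\gamma]\vee[\lambda,\gamma_i]=J,\qquad
[\lambda,\gamma_i]\wedge[\rho,\gamma_i]=0.
\]
These imply $[\rho,\gamma_i]\leq A_i$. Represent $C_i$ by $[\rho',\gamma_i]$ in
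the same way.

As the right-hand side of a) is monotone, every realization gives a solution of
the system. Conversely, a solution gives a realization: put
$[\rho_A,\gamma_0]=A$, $[\rho_A,\gamma_A]=\overline A$,
$[\lambda,\gamma]=[\rho,\gamma_i]=A_i$ and $[\lambda,\gamma_i]=\overline{A_i}$,
and likewise for the $C_i$. There are $O(\ell)$ classes, and none contains a near
or far pair. Lemmas~\ref{l-design} and~\ref{l-labels} complete the proof.\qed
\end{proof}

We call a condition on unknown matrices {\it expressible} if we can construct in
polynomial time a matrix system of order $N$, possibly with extra unknowns, whose
solutions restrict to exactly the matrices that satisfy the condition, and whose
length is bounded by an absolute constant. Matrices with fewer than $N$ rows or
columns are padded with zeros.

\begin{lemma}\label{l-ops}
For unknowns $A,A',C$ and a constant matrix $K$, the following are expressible:
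\begin{itemize}
\item[i)] any fixed entrywise Boolean relation among unknown and constant matrices;
\item[ii)] $C=A^\top$, $\;C\leq AA'$ and $AA'\leq K$;
\item[iii)] $C=AK$ and $C=KA$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), write the relation in conjunctive normal form. Each clause is a constraint
of type~a) with $K=J$ and all $C_i=I$. In particular, we can copy and complement
unknowns and force entries to be zero.

The constraint $J\leq AA'^\top\vee\overline CI^\top$ says that $C\leq AA'^\top$.
With a first factor $I$, it expresses $C\leq A^\top$ and
$\overline C\leq\overline A^\top$, and hence $C=A^\top$. The rest of ii) follows
by transposing and copying.

Finally, $AK\leq C$ says that there are no $i,j,l$ with
$A[i,l]=K[l,j]=\overline C[i,j]=1$. This is the same as
$A^\top\overline C\leq\overline K$. Together with $C\leq AK$ we obtain $C=AK$, and
$C=KA$ follows by transposing.\qed
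\end{proof}

The next lemma places a formula with many more than $N$ clauses inside a system of
order~$N$.

\begin{lemma}\label{l-formula}
There is an absolute constant $c_0$ with the following property. Let $M$ be an
unknown $N\times r$ matrix with $N\geq c_0r^9$, and let $\Phi$ be a $3$-CNF
formula with at most $Nr$ clauses whose variables are entries of~$M$. Then the
condition that $M$ satisfies $\Phi$ is expressible.
\end{lemma}

\begin{proof}
Give each occurrence of a variable a fresh copy, and join the variable and its
copies in a cycle of implications. Store the copies in $3r$ extra columns of~$M$.
Now each variable occurs at most three times, so the variables of any row have at
most $12r$ occurrences in total.

Assign each clause to the row containing its first variable. Say that row $p$
{\it uses} row $a$ if a clause assigned to $p$ has a variable in row~$a$. Each row
uses $O(r)$ rows and is used by $O(r)$ rows. We can therefore greedily find a
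colouring $\chi$ of the rows with $O(r^2)$ colours in which any two rows used by
a common row get different colours.

Define $M'[a,(\alpha,b)]=M[a,b]$ if $\alpha=\chi(a)$, and $M'[a,(\alpha,b)]=0$
otherwise. Then $M'=(MK_1)\wedge K_2$ for suitable constant matrices $K_1,K_2$.
Let $M''=K_3M'$, where $K_3[p,a]=1$ if and only if $p$ uses~$a$. By the choice of
$\chi$,
\[
M''[p,(\chi(a),b)]=M[a,b]\qquad\text{whenever $p$ uses $a$.}
\]
Thus each clause assigned to $p$ becomes a clause on the entries of row $p$
of~$M''$.

Since $M''$ has $O(r^3)$ columns, there are $O(r^9)$ possible clauses with at most
three literals on these columns. This is at most $N$ if $c_0$ is large enough. Let
row $j$ of $Q_+$ and $Q_-$ mark the columns that occur positively and negatively,
respectively, in the $j$th possible clause. Put $K[p,j]=1$ if row $p$ of $M''$ has
to satisfy that clause. Then the formula is satisfied if and only if
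$K\leq M''Q_+^\top\vee\overline{M''}Q_-^\top$. Apply Lemma~\ref{l-ops}.\qed
\end{proof}

We use the following quasilinear form of the Cook--Levin theorem. Programs run on
a random access machine with logarithmic cost.

\begin{lemma}[\cite{GS89}, see also \cite{JJMRV12}]\label{l-ram}
Fix a nondeterministic program. Given $n\leq T$, one can construct in time
polynomial in $T$ a $3$-CNF formula with $T\log^{O(1)}T$ clauses and $n$
designated variables, such that an assignment to these variables extends to a
satisfying assignment if and only if the program accepts it within time~$T$.
\end{lemma}

To pass from the lists computed by a program to the rows of a matrix, we use a
superimposed code~\cite{KS64} built from residues modulo primes, as
in~\cite{EGH07}.

\begin{lemma}\label{l-sparse}
Fix integers $d,e$ and a nondeterministic program $\Pi$. Suppose that, on a given
input of length at most $N\log^eN$, every run of $\Pi$ takes time at most
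$N\log^eN$. Suppose also that every accepting run outputs four $N\times N$
matrices with at most $d$ ones per row, as lists of positions. If $N$ is large
enough in terms of $d,e,\Pi$, then the condition that $(M_1,\ldots,M_4)$ is the
output of some accepting run is expressible.
\end{lemma}

\begin{proof}
For $u\in[N]$, let $\kappa(u)$ be the set of pairs $(p,u\bmod p)$, where $p$
ranges over the first $d\lceil\log N\rceil+1$ primes. All these sets lie in a
universe of size $\log^{O(1)}N$. Two distinct numbers in $[N]$ are congruent
modulo at most $\log N$ primes. So for $\Lambda\subseteq[N]$ with
$|\Lambda|\leq d$,
\[
u\notin\Lambda\iff\kappa(u)\not\subseteq\bigcup_{u'\in\Lambda}\kappa(u').
\]
For a matrix $M$ with at most $d$ ones per row, let row $a$ of $E(M)$ be the
incidence vector of the complement of $\bigcup_{u:M[a,u]=1}\kappa(u)$. Let row $u$
of $K$ be the incidence vector of $\kappa(u)$. The equivalence above says that
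$\overline M=E(M)K^\top$.

Consider the program that receives the input of $\Pi$ and four matrices
$E_1,\ldots,E_4$, runs $\Pi$, and accepts if $\Pi$ accepts with an output whose
images under $E$ are $E_1,\ldots,E_4$. It takes time $N\log^{O(1)}N$. Convert it
to a formula by Lemma~\ref{l-ram}, and fix the input of $\Pi$ by unit clauses.
Store the variables in an $N\times r$ matrix with $r=\log^{O(1)}N$ whose first
columns hold $E_1,\ldots,E_4$. For large $N$, Lemma~\ref{l-formula} applies. It
remains to add the four conditions $\overline{M_i}=E_iK^\top$, which are
expressible by Lemma~\ref{l-ops}.\qed
\end{proof}

\noindent
{\bf Remark 1.} In Lemma~\ref{l-sparse}, the choice of $d,e,\Pi$ affects how large
$N$ must be, but not the length of the system. This is why the constant in our
kernel is absolute.

\section{The Piece Reduction Rule}\label{s-reduce}

Throughout this section, $t\geq2$ and $\omega\geq1$ are fixed, and hidden
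constants may depend on them.

\begin{definition}
A graph $G$ is a {\em $(t,\omega,k)$-graph} if
\begin{itemize}
\item[a)] there is a set $X$ of at most $k$ vertices such that $G-X$ has no clique
of size $\omega+1$, and
\item[b)] $G$ has no $k+1$ vertex-disjoint subgraphs that each have a $K_t$-minor.
\end{itemize}
\end{definition}

We first locate the dense part of $G$ without knowing~$X$. Greedily choose an
edge-maximal spanning subgraph $G_0$ of $G$ with $\Delta(G_0)\leq3\omega^2$. Let
$Z$ be the set of vertices of degree $3\omega^2$ in~$G_0$. Let $L$ be the set of
vertices outside $Z$ of degree more than $3\omega^2$ in~$G$. By maximality, every
edge of $G-Z$ lies in $G_0$, so $\Delta(G-Z)\leq3\omega^2$.

\begin{lemma}\label{l-degree}
If a $(t,\omega,k)$-graph $G$ has a square root, then $|Z|\leq3k$,
$|L|\leq3\omega k$, and $|N_G[S]|\leq(\omega+1)^2(|S|+k)$ for all
$S\subseteq V_G$.
\end{lemma}

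\begin{proof}
Let $H^2=G$. As closed neighbourhoods in $H$ are cliques of $G$, every vertex has
at most $\omega$ neighbours outside $X$ in $H$, and $\Delta(H-X)\leq\omega-1$.
Hence $\Delta((H-X)^2)\leq\omega^2$, and
\begin{equation}\label{e-nb}
|N_H[S']|\leq(\omega+1)|S'|\qquad\text{whenever $X\subseteq S'$.}
\end{equation}
Applying (\ref{e-nb}) twice, starting from $S\cup X$, gives the bound on
$|N_G[S]|$.

Now sum the degrees in $G_0$ over $Z\setminus X$. Edges to $X$ contribute at most
$3\omega^2k$, and edges of $(H-X)^2$ at most $\omega^2|Z\setminus X|$. The ends of
any other edge have a common $H$-neighbour in $X$, so such edges contribute at
most $\omega^2k$. Thus
$3\omega^2|Z\setminus X|\leq4\omega^2k+\omega^2|Z\setminus X|$, which gives
$|Z|\leq3k$.

A vertex $v\in L\setminus N_H[X]$ has at most $\omega^2$ $G$-neighbours outside
$X$, and so more than $2\omega^2$ in~$X$. Each of the latter gives a path $xyv$ in
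$H$ with $x\in X$ and $y,v\notin X$. There are at most $\omega^2k$ such paths in
total. Hence $|L|\leq(\omega+1)k+k/2\leq3\omega k$.\qed
\end{proof}

We need three known results. The first is proved in~\cite{NT14} for carving-width,
and bounded carving-width implies bounded treewidth.

\begin{lemma}[\cite{NT14}]\label{l-nt}
For every $t$ there is a $\tau_0$ such that $\tw(F)\leq\tau_0$ whenever $F^2$ has
no $K_t$-minor.
\end{lemma}

\begin{lemma}[\cite{CHJR19,RS86}]\label{l-ep}
Fix a planar graph $\Gamma$. Graphs with no $\Gamma$-minor have bounded treewidth.
If a graph has no $k+1$ disjoint subgraphs with a $\Gamma$-minor, then deleting
some $O(k\log(k+1))$ vertices destroys all its $\Gamma$-minors.
\end{lemma}

\begin{lemma}[\cite{GLLMW19}]\label{l-approx}
For fixed $\tau$, there is a deterministic polynomial-time constant-factor
approximation algorithm for finding a smallest set $M$ with $\tw(G-M)\leq\tau$.
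\end{lemma}

\begin{lemma}\label{l-mod}
There is a constant $\tau$ such that every $(t,\omega,k)$-graph $G$ with a square
root has a set $M$ of $O(k\log(k+1))$ vertices with $\tw(G-M)\leq\tau$. If $G-X$
has no $K_t$-minor, then $O(k)$ vertices suffice.
\end{lemma}

\begin{proof}
Let $H^2=G$, and let $\Gamma$ be a grid of treewidth more than $\tau_0$. The
squares of disjoint subgraphs of $H$ with a $\Gamma$-minor are disjoint subgraphs
of $G$, and they have a $K_t$-minor by Lemma~\ref{l-nt}. So by Lemma~\ref{l-ep}
there is a set $S$ of size $O(k\log(k+1))$ such that $F=H-(S\cup X)$ has bounded
treewidth. If $G-X$ has no $K_t$-minor, then we may take $S=\emptyset$ by
Lemma~\ref{l-nt}.

Adding to each bag of a tree decomposition of $F$ all neighbours of its vertices
gives a tree decomposition of~$F^2$. As $\Delta(F)<\omega$, the treewidth of $F^2$
is bounded. Put $M=N_H[S\cup X]$. Then $G-M$ is a subgraph of $F^2$, and
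(\ref{e-nb}) bounds~$|M|$.\qed
\end{proof}

Our rule is an instance of protrusion replacement~\cite{BFLPST16}. A {\it piece}
is a graph $Q$ with a numbered set $\partial$ of {\it boundary} vertices. Its other
vertices are {\it interior}, and edges with an interior end may be labelled. A
{\it partial solution} is a spanning subgraph $F$ of $Q$ that respects these
labels and in which every interior vertex has the same neighbours in $F^2$ as
in~$Q$. The {\it trace} of $F$ consists of
\begin{itemize}
\item the graph $F[\partial]$,
\item the set of boundary vertices with an interior neighbour in $F$, and
\item the set of pairs of boundary vertices with a common interior neighbour
in~$F$.
\end{itemize}
The {\it signature} of $Q$ consists of $Q[\partial]$ and the set of all traces. A
{\it rooted minor} of $Q$ is a minor in which boundary vertices are neither
deleted nor identified with each other. A set $Y\subseteq V_G$ defines the piece
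$G[N_G[Y]]$ with interior~$Y$.

\medskip
\noindent
{\bf Piece Reduction}

\begin{enumerate}
\item Compute $Z$ and $L$. Return {\tt no} if $|Z|>3k$ or $|L|>3\omega k$.
\item Compute $M$ with $\tw(G-M)\leq\tau$ by Lemma~\ref{l-approx}, and put
$P_0=N_G[M]\cup Z\cup L$. Return {\tt no} if $|P_0|$ exceeds the bound
$O(k\log(k+1))$ that Lemmas~\ref{l-degree}, \ref{l-approx} and~\ref{l-mod}
guarantee for squares.
\item Compute a rooted binary tree decomposition of $G-M$ of width at
most~$\tau$~\cite{Bod96}. Mark one node containing $v$ for each
$v\in P_0\setminus M$, and close the marked set under lowest common ancestors. Let
$P$ be the union of $M$ and the marked bags. For each component of unmarked nodes,
let $Y_i$ be the set of vertices outside $P$ that occur in its bags.
\item Replace the piece $Q_i$ defined by each $Y_i$ with a smallest piece that has
the same signature, whose graph is a rooted minor of $Q_i$, and that has no labels
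if $Q_i$ has none.
\end{enumerate}

\begin{lemma}\label{l-reduce}
There is a constant $D$ such that, for an instance $(G,R,B)$ on a
$(t,\omega,k)$-graph, {\bf Piece Reduction} runs in polynomial time and either
correctly returns {\tt no} or returns an equivalent instance $(G',R',B')$ with a
partition $(Z,L,W)$ of $V_{G'}$ such that
\begin{itemize}
\item[i)] $|Z|\leq3k$, $|L|\leq3\omega k$ and $|V_{G'}|=O(k\log(k+1))$;
\item[ii)] $\Delta(G'-Z)\leq D$, and every vertex of $W$ has degree at most $D$
in~$G'$.
\end{itemize}
Moreover, $G'$ is a minor of $G$, and the output has no labels if the input has
none.
\end{lemma}

\begin{proof}
Steps 1 and 2 are correct by the lemmas quoted there. Step~3 is the usual closure
under lowest common ancestors (see~\cite{FLMS12}). It marks at most $2|P_0|$ nodes
and leaves $O(|P_0|+1)$ components, each adjacent to at most two marked nodes. The
sets $Y_i$ partition $V_G\setminus P$, and there are no edges between them. Since
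$N_G[M]\subseteq P$, no $Y_i$ has a neighbour in~$M$. Hence each $Q_i$ has
treewidth at most $\tau$ and at most $2\tau+2$ boundary vertices, all of which lie
in~$P$.

Consider a piece $Q$ of $G$ with interior~$Y$. A spanning subgraph $H$ of $G$ is a
solution if and only if $H[V_Q]$ is a partial solution and the following hold:
\begin{itemize}
\item $H-Y$ respects the labels of $G-Y$;
\item no boundary vertex has both an $H$-neighbour in $Y$ and one outside $V_Q$;
\item two vertices outside $Y$ are adjacent in $G$ exactly when they are at
distance at most~2 in $H-Y$ or have a common $H$-neighbour in~$Y$.
\end{itemize}
These three conditions involve only $H-Y$ and the trace of $H[V_Q]$. So each
replacement in Step~4 yields an equivalent instance.

There are finitely many signatures with at most $2\tau+2$ boundary vertices.
Graphs with a fixed number of numbered roots are well-quasi-ordered by rooted
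minors~\cite{RS10}. Therefore the graphs of the pieces with a given signature have
finitely many minimal members, and the same holds for the pieces without labels.
It follows that the new pieces have at most $\xi$ vertices, for a constant
$\xi\geq1$. We find each one by trying candidates in order of size. Having a given
signature and having a given rooted minor are monadic second-order properties, so
Courcelle's theorem~\cite{Cou90} lets us test each candidate in polynomial time.

Let $W=V_{G'}\setminus(Z\cup L)$. Statement i) follows from $|V_{G'}|=O(|P_0|+1)$.
A new vertex has degree at most~$\xi$. A vertex of $P$ receives at most $\xi$
neighbours in the replacement of $Y_i$, and only if it had a neighbour in~$Y_i$.
As the sets $Y_i$ avoid $Z$, statement ii) holds with $D=3\omega^2\xi$. The last
sentence of the lemma follows from Step~4.\qed
\end{proof}

\section{The Linear Kernel}\label{s-kernel}

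We now re-encode the reduced instance so that $D$, $\xi$ and the logarithmic
factor disappear from its size.

\begin{lemma}\label{l-main}
There is an absolute constant $c_1$ such that, for all fixed $t$ and $\omega$,
\SRL{} on $(t,\omega,k)$-graphs has a kernel with at most $c_1\sqrt\omega\cdot k$
vertices and no labels.
\end{lemma}

\begin{proof}
Apply {\bf Piece Reduction}, and call the result $(G,R,B)$ again, with partition
$(Z,L,W)$ and constant $D$ as in Lemma~\ref{l-reduce}. If $k$ is below a threshold
that depends on $t$ and $\omega$, then this instance has bounded size and we solve
it by brute force. So assume that $k$ is large. Put $s=\lceil\sqrt\omega\rceil$
and $N=3sk$. Then $s|Z|\leq N$ and $|L|\leq sN$.

Let $Y=L\cup W$. A pair of distinct vertices is {\it light} if it is contained in
$Y$ or meets~$W$. A {\it skeleton} is a graph $F$ on $V_G$ with the following
properties:
\begin{itemize}
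\item[(F1)] every vertex has at most $D+1$ neighbours in $Y$, every vertex of
$N_F[W]$ has degree at most $D$, and every edge has an end in $Y\cup N_F(W)$;
\item[(F2)] a light pair is an edge of $G$ if and only if it is an edge of $F^2$;
\item[(F3)] $F$ respects the labels on the light edges of $G$.
\end{itemize}
A skeleton defines two $Z\times L$ matrices $S,T$ and two $Z\times Z$ matrices
$C,P$:
\begin{align*}
S[z,y]=1&\iff zy\in E_F,\\
T[z,y]=1&\iff\text{$z$ and $y$ have a common $F$-neighbour in $Y$},\\
C[z,z']=1&\iff\text{$z$ and $z'$ have a common $F$-neighbour in $W$},\\
P[z,z']=1&\iff\text{$z\in N_F(W)$ and $z'\in N_F[z]$}.
\end{align*}
By (F1), each has at most $(D+1)^2$ ones per row. Let $G_Z$ be the adjacency
matrix of $G[Z]$ with ones on the diagonal, and let $G_L$ be the $Z\times L$
biadjacency matrix of~$G$.

\medskip
\noindent
{\bf Claim A.} {\it The instance has a solution if and only if there are a
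skeleton $F$ and a $Z\times Z$ matrix $A$ such that
\begin{itemize}
\item[{\rm(M1)}] $A=A^\top$, $I\leq A$ and $P=A\wedge(PJ)$;
\item[{\rm(M2)}] $A$ respects the labels inside $Z$, and $S$ those between $Z$
and $L$;
\item[{\rm(M3)}] $G_Z=AA\vee SS^\top\vee C$;
\item[{\rm(M4)}] $G_L=AS\vee T$.
\end{itemize}}

\noindent
To prove Claim~A, call a triple $(H,F,A)$ {\it consistent} if $A$ is the adjacency
matrix of $H[Z]$ with ones on the diagonal, and $F$ consists of the edges of $H$
with an end in $Y\cup N_H(W)$. For a consistent triple, $H$ and $F$ have the same
paths of length at most~2 between the vertices of any light pair. For a pair
inside $Z$, the three terms of (M3) account for paths within $Z$, through $L$, and
through $W$, respectively. For a pair in $Z\times L$, the term $AS$ accounts for
an edge or a path through $Z$, and $T$ for a path through~$Y$. Hence, for a
consistent triple, $H$ is a solution if and only if (F2), (F3) and (M2)--(M4)
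hold.

A solution $H$ determines a consistent triple. The set $N_H[v]\cap Y$ is a clique
of $G-Z$, so it has at most $D+1$ vertices. If $v\in N_H[w]$ with $w\in W$, then
$N_H[v]\subseteq N_G[w]$, so $v$ has degree at most $D$ in~$H$. This gives (F1).
Row $z$ of $P$ equals row $z$ of $A$ if $z\in N_F(W)$, and it is zero otherwise.
This gives (M1).

Conversely, given $F$ and $A$, let $H$ consist of the edges of $F$ with an end in
$Y$ and the edges inside $Z$ described by~$A$. Row $z$ of $P$ is nonzero exactly
when $z\in N_F(W)$. So (M1) says that every such $z$ has the same neighbours in
$Z$ in $H$ as in~$F$. Together with (F1), this shows that the triple is
consistent, and so $H$ is a solution. This proves Claim~A.

\medskip
\noindent
The matrices with column set $L$ may have more than $N$ columns, so we fold them.
Split $L$ into sets $L_1,\ldots,L_s$ of size at most $N$, and number each of them.
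For a $Z\times L$ matrix $M$, let $\widehat M$ have row set $[s]\times Z$ and $N$
columns. Its entry $\widehat M[(i,z),a]$ is $M[z,y]$ if $y$ is the $a$th vertex of
$L_i$, and $0$ if there is no such vertex.

\medskip
\noindent
{\bf Claim B.} {\it The condition that $(\widehat S,\widehat T,C,P)$ arises from a
skeleton is expressible.}

\medskip
\noindent
To prove Claim~B, consider a program whose input consists of the partition, the
numberings, and the $O(|V_G|)$ light edges of $G$ with their labels. It guesses a
graph $F$ with at most $(2D+1)|V_G|$ edges, a bound implied by (F1), and checks
(F1). There are then only $O(|V_G|)$ paths of length at most~2 in $F$ whose ends
form a light pair. The program lists them and checks (F2) and (F3) by sorting.
Finally it outputs $\widehat S,\widehat T,C,P$ as lists. Since
$|V_G|=O(k\log(k+1))$, this takes time $N\log^{O(1)}N$. Claim~B now follows from
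Lemma~\ref{l-sparse} with $d=(D+1)^2$.

\medskip
\noindent
{\bf Claim C.} {\it Conditions {\rm(M1)--(M4)} are expressible as conditions on
$A,\widehat S,\widehat T,C,P$.}

\medskip
\noindent
For (M1) and (M2) this is immediate from Lemma~\ref{l-ops}. Define constant
matrices $U$ and $K$ by
\[
U[(i,z),z']=1\iff z=z',\qquad K[(i,z),(i',z')]=1\iff i=i'.
\]
The matrix $A'=K\wedge(UAU^\top)$ is block diagonal with $s$ copies of $A$, so
$A'\widehat S=\widehat{AS}$. Thus (M4) is equivalent to
\[
A'\widehat S\leq\widehat{G_L},\qquad \widehat T\leq\widehat{G_L},\qquad
\widehat{G_L}\leq A'\widehat S\vee\widehat T.
\]
Furthermore, $SS^\top=U^\top(K\wedge\widehat S\widehat S^\top)U$. Hence (M3) holds
if and only if
\[
AA\leq G_Z,\qquad C\leq G_Z,\qquad
\widehat S\widehat S^\top\leq\overline K\vee UG_ZU^\top,
\]
and there is a matrix $Q$ with
\[
Q\leq K,\qquad Q\leq\widehat S\widehat S^\top,\qquad
G_Z\leq AA\vee U^\top QU\vee C.
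\]
All matrices here have at most $N$ rows and columns. A product of two unknowns
occurs either on the larger side of an inequality or below a constant matrix. So
all these conditions are expressible by Lemma~\ref{l-ops}, which proves Claim~C.

\medskip
\noindent
The three claims give a matrix system of order $N\leq6\sqrt\omega\cdot k$, of
length bounded by an absolute constant, that is solvable if and only if the
instance has a solution. We output the graph given by Lemma~\ref{l-system}.\qed
\end{proof}

Our main theorem follows.

\begin{theorem}\label{thm:kern}
There is an absolute constant $c$ such that, for every infinite proper
minor-closed class $\CC$, \SRL{} on $\CC+kv$ graphs has a kernel with at most
$c\sqrt{q(\CC)}\cdot k$ vertices and no labels. In particular, \SR{} has such a
kernel.
\end{theorem}

\begin{proof}
Let $q=q(\CC)$. Choose $t$ with $K_t\notin\CC$, and $p$ such that $\CC$ does not
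contain the disjoint union of $p$ copies of~$K_{q+1}$. Let $G-X_0\in\CC$ with
$|X_0|\leq k$. Every subgraph of $G$ with a $K_t$-minor meets~$X_0$. A maximal
family of disjoint $(q+1)$-cliques in $G-X_0$ has fewer than $p$ members, and its
union meets every $(q+1)$-clique of $G-X_0$. So $G$ is a $(t,q,k')$-graph for
$k'=k+p(q+1)$.

Apply Lemma~\ref{l-main}. If $k\geq p(q+1)$, then the output has at most
$2c_1\sqrt q\cdot k$ vertices. Otherwise its size is bounded in terms of $\CC$,
and we solve it by brute force.\qed
\end{proof}

In the first part of the next corollary, one algorithm serves all surfaces.

\begin{corollary}\label{c-genus}
\SRL{} has a kernel without labels and with
\begin{itemize}
\item[i)] $O(k+g)$ vertices on graphs that have Euler genus at most $g$ after
deleting at most $k$ vertices, where both $k$ and $g$ are parameters;
\item[ii)] $O(t^{3/2}k)$ vertices on graphs without $k+1$ disjoint $K_t$-minors,
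for every fixed $t\geq2$.
\end{itemize}
The hidden constants are absolute.
\end{corollary}

\begin{proof}
Euler genus is additive over components~\cite{MT01}, so a graph of Euler genus at
most $g$ has at most $g$ disjoint non-planar subgraphs. Taking maximal families of
disjoint cliques as above, we see that the graphs in i) are $(5,4,k+5g)$-graphs
and those in ii) are $(t,t-1,tk)$-graphs. Apply Lemma~\ref{l-main}.\qed
\end{proof}

\begin{corollary}\label{c-same}
For every infinite proper minor-closed class $\CC$, an instance of \SRL{} on
$G\in\CC+kv$ can in polynomial time be either solved or reduced to an equivalent
instance on a minor $G'\in\CC+kv$ of $G$ with $O_\CC(k)$ vertices. The output has
no labels if the input has none.
\end{corollary}

\begin{proof}
If $K_t\notin\CC$, then $G$ is a $(t,t-1,k)$-graph with a set $X$ such that $G-X$
has no $K_t$-minor. By Lemma~\ref{l-mod}, we may use the bound $O(k)$ in Step~2 of
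{\bf Piece Reduction}, and then the output has $O(k)$ vertices. It lies in
$\CC+kv$ because this class is minor-closed.\qed
\end{proof}

\section{Lower Bounds}\label{s-lower}

To show that the factor $\sqrt{q(\CC)}$ is necessary, we use the following
hypothesis.

\begin{description}
\item[(H)] For some $\varepsilon>0$, some language in \coNP{} has no
nondeterministic circuits of size $2^{O(m^\varepsilon)}$ on inputs of length~$m$.
\end{description}

\noindent
This is the subexponential analogue of $\NP\not\subseteq\coNP/\poly$. It follows,
for instance, from the non-uniform nondeterministic strong exponential time
hypothesis of Carmosino et al.~\cite{CGIMPS16}.

We start with an OR-composition in the style of~\cite{DvM14}. Its point is that it
stores $\Omega(qk^2)$ bits of input in a graph with a deletion set of size~$k$.

\begin{lemma}\label{l-comp}
There is an absolute integer constant $c_2$ with the following property. Let
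$q\geq1$ and $n\geq\max\{q,2\}$. Given $qn^6$ instances of \SRL{} with $n$
vertices each, we can construct in polynomial time an instance $(G,R,B)$ that has
a solution if and only if one of them does, and in which deleting at most $c_2n^4$
vertices leaves a disjoint union of copies of~$K_q$.
\end{lemma}

\begin{proof}
Encode each instance by two bits per pair of vertices, and concatenate $n^2$
encodings at a time. This gives strings $\sigma_{b,i}$, for $b\in[n^4]$ and
$i\in[q]$, of a common length $m\leq n^4$.

There is a CNF formula $\Phi$ with $O(n^4)$ variables and clauses, including
variables $x_1,\ldots,x_m$, such that a string assigned to $x_1,\ldots,x_m$
extends to a satisfying assignment if and only if one of its $n^2$ segments
encodes a yes-instance. Indeed, $O(n^4)$ clauses select a segment and copy it to
fresh variables, and $O(n^3)$ clauses verify a solution for the copy. We may
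assume that no clause contains complementary literals. Add a new variable $x_0$
positively to every clause.

We construct a design with the following vertices.
\begin{itemize}
\item Two {\it literal} vertices for each variable, which form a far pair.
\item A {\it clause} vertex for each clause, with forced edges to its literals.
\item A {\it reader} $r_\ell$ for each literal $\ell$ of $x_1,\ldots,x_m$, with a
forced edge to~$\ell$.
\item {\it Centres} $o_1,\ldots,o_q$, with optional edges to all literals. Each
centre is near to every clause vertex and every reader.
\item A vertex $f$, with forced edges to all centres, which is near to $\neg x_0$.
\item Vertices $y_{b,i}$ for $b\in[n^4]$ and $i\in[q]$. The vertex $y_{b,i}$ has
optional edges to $o_i$ and to each $r_\ell$ with $\ell$ false
under~$\sigma_{b,i}$. Two vertices $y_{b,i}$ and $y_{b',i'}$ are far if
$b\neq b'$.
\end{itemize}

Suppose that there is a realization. Because of $f$, some centre $o_i$ is adjacent
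to $\neg x_0$. The literals adjacent to $o_i$ include no complementary pair, and
they meet every clause. So they extend to an assignment that satisfies~$\Phi$. At
most one of $r_{x_1}$ and $r_{\neg x_1}$ is reached from $o_i$ through a literal.
Hence $o_i$ has a neighbour $y_{b,i}$, which is unique because of the far pairs.
If $\ell$ is true under $\sigma_{b,i}$, then $o_i$ can reach $r_\ell$ in two steps
only through~$\ell$. Thus the assignment agrees with $\sigma_{b,i}$, and this
string contains a yes-instance.

Conversely, let $\sigma_{b,i}$ contain a yes-instance. Extend $\sigma_{b,i}$ to an
assignment that satisfies $\Phi$ and makes $x_0$ false. For $j\neq i$, extend
$\sigma_{b,j}$ to any assignment that makes $x_0$ true. For each $j\in[q]$, join
$o_j$ to the true literals of its assignment, and use all optional edges
at~$y_{b,j}$. The vertices $y_{b',j}$ with $b'\neq b$ stay isolated. This is a
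realization.

Let $V_1$ consist of $f$, the centres and the positive literals. Let $V_2$ consist
of the negative literals, the clause vertices and the readers. Neither set
contains a near or far pair, so Lemma~\ref{l-design} gives a cover of
$V_1\cup V_2$ with $O(n^4)$ sets. Adding the $2n^4$ sets
$V_a\cup\{y_{b,1},\ldots,y_{b,q}\}$, for $a\in[2]$ and $b\in[n^4]$, gives a cover
of the whole design. In the instance given by Lemma~\ref{l-design}, the vertices
$y_{b,i}$ induce a disjoint union of copies of $K_q$, and there are $O(n^4)$ other
vertices.\qed
\end{proof}

A kernel that is too small makes this composition save a constant factor in
length. We iterate the saving until the counting argument of Fortnow and
Santhanam~\cite{FS11} applies.

\begin{theorem}\label{thm:lower}
Assume {\rm(H)}. Then there is a constant $c'>0$ such that, for every infinite
proper minor-closed class $\CC$, \SRL{} on $\CC+kv$ graphs has no kernel with at
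most $c'\sqrt{q(\CC)}\cdot k$ vertices for all large~$k$, even if the output may
have labels.
\end{theorem}

\begin{proof}
Suppose that no such $c'$ exists, and fix $\varepsilon>0$. Choose an integer
$a\geq10/\varepsilon$, and put $\rho=2^{-a}$ and $\delta=\sqrt\rho/(2c_2)$. There
is a class $\CC$, with $q=q(\CC)$, that has a kernel with at most
$\delta\sqrt q\cdot k$ vertices for all large~$k$.

Let $n$ be large. The instance of Lemma~\ref{l-comp} lies in $\CC+kv$ for
$k=c_2n^4$. Apply the kernel to it and pad the output with isolated vertices. This
maps $qn^6$ instances with $n$ vertices to one instance, equivalent to their
disjunction, with exactly
\[
n'=\lceil\delta c_2\sqrt q\,n^4\rceil\leq\sqrt{\rho q}\;n^4
\]
vertices. As $n$ is large, $n<n'\leq n^5$.

Put $n_0=n$, $T_0=1$, $n_{j+1}=n_j'$ and $T_{j+1}=qn_j^6T_j$. Applying the map in
$j$ rounds turns $T_j$ instances with $n$ vertices into one with $n_j$ vertices.
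We have
\[
\frac{n_{j+1}^2}{T_{j+1}}\leq\frac{\rho qn_j^8}{qn_j^6T_j}
=\rho\cdot\frac{n_j^2}{T_j}.
\]
Let $h=\lceil(2\log n)/a\rceil$ and $T=T_h$. Then $n_h^2\leq T$. Also
$T\leq\prod_{j<h}n_j^7\leq n^{2\cdot5^h}$ and $5^h\leq5n^{5/a}$, so
$\log T\leq10n^{\varepsilon/2}\log n$. We have thus obtained a map $\varphi$ on
$T$-tuples of $n$-vertex instances that is computable in time polynomial in~$T$.
It takes at most $2^{n_h^2}\leq2^T$ values, and its value is a no-instance exactly
when all $T$ entries are no-instances.

Let $\cal U$ be a nonempty set of no-instances with $n$ vertices. Some value of
$\varphi$ is attained by at least $(|{\cal U}|/2)^T$ tuples in ${\cal U}^T$. This
value is a no-instance, and at least $|{\cal U}|/2$ members of $\cal U$ occur in
these tuples. Start with all no-instances with $n$ vertices, of which there are at
most $2^{n^2}$, and repeatedly remove the members that occur in this way. We
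obtain a list of at most $n^2+1$ values such that an $n$-vertex instance is a
no-instance if and only if it occurs in a tuple that $\varphi$ maps into the list.

A nondeterministic circuit can contain the list, guess the tuple and
evaluate~$\varphi$. Its size is $T^{O(1)}\leq2^{n^\varepsilon}$ for large~$n$.
Since \SRL{} is \NP-complete and $\varepsilon$ was arbitrary, (H) fails.\qed
\end{proof}

The kernel of Theorem~\ref{thm:kern} can be written with $O(k^2)$ bits for
fixed~$\CC$. The exponent is optimal, with or without labels and already for
planar$+kv$ graphs.

\begin{theorem}\label{thm:bits}
Let $\CC$ be an infinite proper minor-closed class and let $\varepsilon>0$. Unless
$\NP\subseteq\coNP/\poly$, no polynomial-time algorithm reduces \SR{} on $\CC+kv$
graphs to instances of any fixed problem that have $O(k^{2-\varepsilon})$ bits.
\end{theorem}

\begin{proof}
Jansen and Pieterse~\cite{JP19} proved that, unless $\NP\subseteq\coNP/\poly$,
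there is no such reduction of {\sc $3$-Colouring} on $n$-vertex graphs to
$O(n^{2-\varepsilon})$ bits. A graph with $n\geq3$ vertices and adjacency matrix
$K$ is 3-colourable if and only if there is an $n\times3$ matrix $A$ with
$J\leq AJ$ and $AA^\top\leq\overline K$. By Lemmas~\ref{l-ops}
and~\ref{l-system}, we can construct a graph with $k=O(n)$ vertices that is a
square exactly in this case. Like every graph with $k$ vertices, it lies in
$\CC+kv$.\qed
\end{proof}

\section{Conclusions}\label{s-con}

Assuming (H), the optimal number of vertices in a kernel for \SRL{} on $\CC+kv$
graphs is $\Theta(\sqrt{q(\CC)}\cdot k)$ for every infinite proper minor-closed
class $\CC$, with constants that do not depend on~$\CC$. Three questions remain.

First, Lemma~\ref{l-comp} stores its data in the labels, so
Theorem~\ref{thm:lower} says nothing about unlabelled inputs. We do not know
whether \SR{} has a kernel with $ck$ vertices for one constant $c$ and all
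classes~$\CC$. Second, we do not know whether (H) can be replaced by
$\NP\not\subseteq\coNP/\poly$. Third, we have not optimized the constant in
Theorem~\ref{thm:kern}, and we do not claim to improve the number $137$
of~\cite{GKPS17} for planar$+kv$ graphs with labelled output. It would be
interesting to find the best constant in that case.

\end{document}
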